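\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate,tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\model}{\mathrm{mod}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\renewcommand{\Im}{\operatorname{Im}}
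\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The genus 3 sector for NLS: a short proof]{The genus 3 sector for the focusing NLS equation with step-like data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For solutions of the focusing nonlinear Schr\"odinger equation that connect two plane waves, Boutet de Monvel, Lenells, and Shepelsky found two terms of the long-time asymptotics in a genus $3$ sector, with a uniform error $\ord(t^{-1}\ln t)$. We give a short proof of their theorem and correct the sign of the second term. The two Jost matrices are placed on the two sides of one curve, so that a single factorization of the scattering matrix replaces five transformations of a Riemann--Hilbert problem. All local models are obtained by matching Wronskians, and the error is estimated by the Cauchy--Pompeiu formula.
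\end{abstract}

\maketitle
\tableofcontents

%---------------------------------------------------------%
\section{Introduction}\label{sec:intro}

This paper is about solutions of the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
\ii q_t+q_{xx}+2\abs{q}^2q=0,\qquad x\in\RR,\quad t\geq0,
\end{equation}
that tend to the plane wave
\begin{equation}\label{bg}
q_{0j}(x,t)=A_j\eul^{\ii\phi_j}\eul^{-2\ii B_jx+2\ii(A_j^2-2B_j^2)t},\qquad A_j>0,
\end{equation}
as $x\to(-1)^j\infty$, $j=1,2$. We treat the shock case $B_1<B_2$, in which the symmetries of \eqref{nls} allow us to take $B_1=-1$, $B_2=1$, $\phi_1=\phi$, and $\phi_2=0$. The question is how $q$ behaves as $t\to\infty$ with $\xi\coloneqq x/t$ in a given range.

\subsection{The shock problem}

Buckingham and Venakides \cite{BV07} studied a symmetric shock by the steepest descent method for Riemann--Hilbert (RH) problems \cite{DZ93,DVZ94}. They found sectors of the $(x,t)$ half-plane governed by Riemann surfaces of genus $0$, $1$, and $2$. Boutet de Monvel, Lenells, and Shepelsky \cite{BLS21} set up the scattering theory for general backgrounds \eqref{bg} and found scenarios that contain sectors of genus $3$. They obtained the asymptotics in such a sector in \cite[Theorem~2.1]{BLS22}, and in an adjacent transition zone in \cite{BLS25}. Recent work on other oscillating backgrounds includes \cite{GJZZ26,MF26}.

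The proof in \cite{BLS22} is the only one known to us. It transforms an RH problem five times and uses three auxiliary scalar functions $\delta$, $h$, $\tilde\delta$. It then builds three local models, one of which satisfies the jump conditions only approximately, and ends with the $L^2$ theory of singular integral equations.

\subsection{Summary of results}

We prove the theorem again, with both terms and the same uniform error. Four changes make the argument short.
\begin{enumerate}[(a)]
\item
We put the Jost matrix $\Phi_1$ to the left of a curve $\Lambda$ and $\Phi_2$ to its right. There is then no jump on the real axis, the jumps on the two background cuts are already constant, and the jump on $\Lambda$ is the scattering matrix. One factorization and one scalar function suffice.
\item
One lemma on Wronskians gives the local models at all five critical points. No local jump matrices are computed.
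\item
At the real critical point the order of the parabolic cylinder functions depends on the spectral parameter, which makes the local model exact. We use it in a disk of radius comparable to $1/\ln t$. This is where the logarithm in the error comes from.
\item
The quotient of the exact and approximate solutions is a bounded continuous matrix with a small $\dbar$-derivative. It is estimated in the supremum norm, without Smirnov classes or singular integral operators.
\end{enumerate}

We take as known the direct scattering theory of \cite{BLS21}, from which \cite{BLS22} also starts, and classical facts on Cauchy integrals, Riemann surfaces, and special functions. No lemma of \cite{BLS22} is used.

Several ideas are borrowed. The $g$-function and the theta function matrix are those of \cite{BLS22}, and matrices of this type go back to \cite{DIZ97}. The nonvanishing of the theta function is shown by a form of Zhou's vanishing lemma \cite{Zh89}; compare \cite{BT17}. Bilman and Miller \cite{BM19} exploit the freedom to use different solutions of the Lax pair in different regions. Describing Stokes phenomena by Wronskians of recessive solutions is classical \cite{Si75}. For the parabolic cylinder and Airy models see \cite{I81,DKMVZ99}; local models with a variable exponent appear in \cite{KKMST09,Ko11}. The use of nonanalytic lenses and of a $\dbar$-equation follows \cite{MM06,DMM19}.

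\subsection{Contents}

Section~\ref{sec:main} contains the theorem, and Section~\ref{sec:setup} the objects on which it is based. We open lenses in Section~\ref{sec:transfo}, solve the model problem in Section~\ref{sec:model}, construct the local models in Section~\ref{sec:local}, and conclude in Section~\ref{sec:final}. Appendix~\ref{sec:A} deals with special functions. Appendix~\ref{sec:B} identifies our constants with those of \cite{BLS22}. All references to \cite{BLS21,BLS22} follow the arXiv texts.

%---------------------------------------------------------%
\section{Main result}\label{sec:main}

\subsection{Notation}

Put $E_1\coloneqq-1+\ii A_1$ and $E_2\coloneqq1+\ii A_2$, and let $\Sigma_j$ be the segment from $\bar E_j$ to $E_j$. The subscripts $+$ and $-$ refer to the left and right sides of an oriented arc. The columns of a matrix $X$ are $X^{(1)}$ and $X^{(2)}$. With the Pauli matrices $\sigma_2$, $\sigma_3$ we write
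\[
X^*(k)\coloneqq\overline{X(\bar k)},\qquad X^\sharp\coloneqq\sigma_2X^*\sigma_2,\qquad c^{\sigma_3}\coloneqq\diag(c,c^{-1}).
\]
We also set
\[
\theta(k)\coloneqq2k^2+\xi k,\qquad\nu_1(k)\coloneqq\Bigl(\frac{k-E_1}{k-\bar E_1}\Bigr)^{1/4},
\]
where $\nu_1$ is cut along $\Sigma_1$ and $\nu_1(\infty)=1$. The scattering coefficients $a$, $b$ are defined in \eqref{S}, and
\[
r\coloneqq b^*/a,\qquad\hat a\coloneqq a\nu_1,\qquad\hat b\coloneqq b\nu_1,\qquad\hat r\coloneqq r\nu_1^{-2}.
\]

\subsection{Asymptotics in a genus 3 sector}

\begin{assumption*}[on $q$]
The function $q$ is a smooth solution of \eqref{nls}. For each $t\geq0$ the difference $q-q_{0j}$ is integrable near $x=(-1)^j\infty$, and for $t=0$ it vanishes there.
\end{assumption*}

\begin{assumption*}[genus $3$ sector]
For $\xi\in(\xi_1,\xi_2)$ there are distinct points $\alpha,\beta\in\CC^+$ and a point $\mu\in\RR$, depending continuously on $\xi$, such that the conditions \eqref{g-cond} and \eqref{signs} on the $g$-function hold.
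\end{assumption*}

\begin{assumption*}[on $a$ and $b$]
The function $a$ and its boundary values have no zeros in $\CC^+\cup\RR$, and $\hat a(E_1)\neq0$. Moreover, $b\neq0$ on the closed arc $\gamma_{(\beta,\alpha)}$ and $a^*\neq0$ on the closed arc $\gamma_{(\mu,\beta)}$ of Section~\ref{sec:surface}.
\end{assumption*}

\begin{remark*}
This is the setting of \cite{BLS22}. Condition \eqref{signs} states what we need of the configuration of the set $\Im g=0$ assumed in \cite[Section~3.2]{BLS22}. The condition on $a^*$ is not displayed as a hypothesis there. It is, however, needed to define the function $h$ that enters the asymptotic formula, and it is invoked in \cite[Section~6.3]{BLS22}.
\end{remark*}

\begin{theorem}[asymptotics in a genus $3$ sector]\label{main-thm}
Let $\mathcal I\subset(\xi_1,\xi_2)$ be compact. Then, uniformly for $\xi\in\mathcal I$,
\begin{equation}\label{main}
q(x,t)=Q_0(\xi,t)+\frac{Q_1(\xi,t)}{\sqrt t}+\ord\Bigl(\frac{\ln t}{t}\Bigr),\qquad t\to\infty,
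\end{equation}
where, with $\kappa\coloneqq tg^{(0)}+H_\infty$,
\begin{align}
Q_0&=\eul^{2\ii\kappa}\Im(E_1+E_2+\alpha+\beta)
\frac{\Theta(\varphi(\infty^+)+d)\,\Theta(\varphi(\infty^+)-v-d)}{\Theta(\varphi(\infty^+)+v+d)\,\Theta(\varphi(\infty^+)-d)},\label{Q0}\\
Q_1&=2\ii\eul^{2\ii\kappa}\,\frac{(Y_\mu m_1^XY_\mu^{-1})_{12}}{\psi}.\label{Q1}
\end{align}
Here $\Theta$, $\varphi$, and $d$ are defined in Section~\ref{sec:surface}; $g$, $g^{(0)}$, and $\psi$ in Section~\ref{sec:g}; $H$ and $H_\infty$ in Section~\ref{sec:H}; and $v=v(\xi,t)$ and $m^{\model}$ in Section~\ref{sec:theta}. Finally, with $\nu\coloneqq\frac1{2\pi}\ln(1+\abs{r(\mu)}^2)$,
\begin{gather}
Y_\mu\coloneqq\lim_{k\downarrow\mu}m^{\model}(k)\Bigl(\eul^{-\ii(tg(k)+H(k))}\bigl(\ii\psi\sqrt t\,(k-\mu)\bigr)^{-\ii\nu}\Bigr)^{\sigma_3},\label{Ymu}\\
m_1^X\coloneqq\mat{0}{-\eul^{-\pi\nu}\beta^X}{\eul^{\pi\nu}\overline{\beta^X}}{0},\qquad
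\beta^X\coloneqq\frac{\eul^{\frac{3\pi\ii}4-\frac{\pi\nu}2}\,\Gamma(1+\ii\nu)\,\overline{\hat r(\mu)}}{2^{1+2\ii\nu}\sqrt{2\pi}}.\label{m1X}
\end{gather}
The denominators in \eqref{Q0} do not vanish, and the limit \eqref{Ymu} exists.
\end{theorem}

\begin{remark*}
The quantities in \eqref{Q0} and \eqref{Q1} coincide with those in \cite[Theorem~2.1]{BLS22}, but $Q_1$ is printed there with $-2\ii$ in place of $2\ii$. The difference comes from a missing matrix inverse in the proof of \cite[Lemma~6.5]{BLS22}. Both points are explained in Appendix~\ref{sec:B}.
\end{remark*}

Below, $C$ and $c$ denote positive constants independent of $k$, $t$, and $\xi\in\mathcal I$. Limits as $k\to\infty$ are taken at fixed $(x,t)$. Complex powers are principal unless a cut is specified.

%---------------------------------------------------------%
\section{Jost solutions, Riemann surface, and $g$-function}\label{sec:setup}

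\subsection{The Jost solutions}

Let $\Phi_j(x,t,k)$ be the matrix solution of the Lax pair of \eqref{nls} normalized at $x=(-1)^j\infty$ as in \cite{BLS21}. For $t=0$ and large $(-1)^jx$ it equals the explicit solution attached to $q_{0j}$. In general it is therefore that explicit matrix, taken at one such point, multiplied on the left by a matrix that is entire in $k$. We use the following facts from the direct scattering theory of \cite[Sections~2.3--2.5]{BLS21}.

\begin{enumerate}[(J1)]
\item
$\Phi_j$ is holomorphic in $\CC\setminus\Sigma_j$, with $\det\Phi_j=1$ and $\Phi_j^\sharp=\Phi_j$. It is $\ord(\abs{k-E}^{-1/4})$ at each endpoint $E$ of $\Sigma_j$, and
\[
\Phi_{j+}=\Phi_{j-}J_j\ \text{ on }\Sigma_j,\qquad J_j\coloneqq\mat{0}{\ii\eul^{\ii\phi_j}}{\ii\eul^{-\ii\phi_j}}{0}.
\]
\item
The scattering matrix $S$, defined by
\begin{equation}\label{S}
\Phi_2=\Phi_1S,\qquad S=\mat{a^*}{b}{-b^*}{a},\qquad aa^*+bb^*=1,
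\end{equation}
is independent of $(x,t)$. Near $E_1$, $\hat a$ is a holomorphic function of $(k-E_1)^{1/2}$.
\item
As $k\to\infty$ we have $b=\ord(k^{-1}\eul^{C\abs{\Im k}})$. Uniformly in the closed upper half-plane, $a\to1$ and
\[
m\coloneqq\bigl(\Phi_1^{(1)}/a,\ \Phi_2^{(2)}\bigr)\eul^{\ii t\theta\sigma_3}\to I.
\]
Moreover, $q=2\ii\lim km_{12}$ as $k\to\infty$ nontangentially in $\CC^+$.
\end{enumerate}

\subsection{The Riemann surface}\label{sec:surface}

Let $\Lambda$ be a simple curve, symmetric in the real axis and oriented upward, which passes successively through $\infty,\bar\alpha,\bar\beta,\mu,\beta,\alpha,\infty$. We require that $\Sigma_1$ lie in the domain $U_1$ to its left and $\Sigma_2$ in the domain $U_2$ to its right; see Figure~\ref{fig}. The five finite points are the \emph{vertices} of $\Lambda$, and they divide it into six smooth \emph{edges}. We write $\gamma_{(k_1,k_2)}$ for the part of $\Lambda$ from $k_1$ to $k_2$.

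\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[dashed] (-3,0)--(3,0);
\draw[very thick] (-2,0)--(-2,1.8) node[above]{$E_1$};
\draw[very thick] (2,0)--(2,1.8) node[above]{$E_2$};
\draw (0.3,0) node[below]{$\mu$}--(0.3,1.1);
\draw[very thick] (0.3,1.1)--(-0.6,1.7);
\draw[->] (-0.6,1.7)--(-0.6,2.8) node[right]{$\Lambda$};
\draw[dashed] (0.3,1.1)--(1.1,1.6);
\draw[dashed] (-0.6,1.7)--(-1.4,1.3);
\node at (0.52,0.98) {$\beta$};
\node at (-0.8,1.85) {$\alpha$};
\node at (-0.35,0.75) {$+$};
\node at (0.85,0.5) {$-$};
\node at (0.2,1.95) {$+$};
\node at (-1.15,2.3) {$-$};
\node at (-2.6,0.9) {$U_1$};
\node at (2.6,0.9) {$U_2$};
\end{tikzpicture}
\caption{A sketch of the upper half of $\Lambda$, with the cuts (thick) and the sign of $\Im g$. The dashed lines are further arcs on which $\Im g=0$.}\label{fig}
\end{figure}

Let $M$ be the compact genus $3$ surface
\[
w^2=\Pi(k)\Pi^*(k),\qquad\Pi(k)\coloneqq(k-E_1)(k-E_2)(k-\alpha)(k-\beta),
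\]
with sheet involution $\varsigma$. Its \emph{cuts} are $\Sigma_1$, $\Sigma_2$, $\gamma_{(\beta,\alpha)}$, and $\gamma_{(\bar\alpha,\bar\beta)}$. The points above $k$ are $k^\pm$, and $w(k)\coloneqq w(k^+)\sim k^4$ at infinity. Put
\[
\Sigma^{\model}\coloneqq\Sigma_1\cup\Sigma_2\cup\gamma_{(\bar\alpha,\alpha)}.
\]
Let $a_1$ and $a_2+a_3$ be counterclockwise loops on the upper sheet around $\Sigma_1$ and $\gamma_{(\bar\alpha,\alpha)}$, respectively. Let $a_3$ follow $\gamma_{(\bar\beta,\beta)}$ on the upper sheet and return on the lower one. Complete these cycles in any way to a canonical basis $\{a_j,b_j\}_1^3$. Let $\zeta$ be the vector of normalized holomorphic differentials and $\tau$ the period matrix, and set
\[
\Theta(u)\coloneqq\sum_{N\in\ZZ^3}\eul^{\pi\ii N^T\tau N+2\pi\ii N^Tu},\qquad\varphi(P)\coloneqq\int_{\bar E_2}^P\zeta.
\]
Multivalued functions are evaluated at $k^\pm$ by continuation from $\bar E_2$ along the lift of a path that avoids $\Sigma^{\model}$. Thus $\varphi(k^+)=-\varphi(k^-)$ is defined modulo $\ZZ^3$.

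Modulo $a$-cycles, any cycle $\gamma$ is homologous to $\sum_j(a_j\cdot\gamma)b_j$. Counting intersections with $a_1$, $a_2+a_3$, and $a_3$, we find that, modulo $\ZZ^3$,
\begin{equation}\label{phi-jump}
\begin{aligned}
\varphi_+(k^+)+\varphi_-(k^+)&=\tau^{(1)},\ \tau^{(2)},\ 0&&\text{on }\Sigma_1,\ \gamma_{(\beta,\alpha)}\cup\gamma_{(\bar\alpha,\bar\beta)},\ \Sigma_2,\\
\varphi_+(k^+)-\varphi_-(k^+)&=\tau^{(2)}-\tau^{(3)}&&\text{on }\gamma_{(\bar\beta,\beta)}.
\end{aligned}
\end{equation}

Let $\lambda\coloneqq(\Pi/\Pi^*)^{1/4}$ be cut along $\Sigma^{\model}$, with
\begin{equation}\label{lambda}
\lambda(k)=1-\frac{\ii}{2k}\Im(E_1+E_2+\alpha+\beta)+\ord(k^{-2}),\qquad k\to\infty.
\end{equation}
Then $\lambda_+=\ii\lambda_-$ on the cuts and $\lambda_+=-\lambda_-$ on $\gamma_{(\bar\beta,\beta)}$. The meromorphic function $\Pi/w$ on $M$ has degree four and equals $\pm\lambda(k)^2$ at $k^\pm$. By \eqref{lambda}, the zero divisor of $\Pi/w-1$ is $\infty^++\mathcal D$, where $\mathcal D$ has degree three and contains neither of the points $\infty^\pm$. We define
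\[
d\coloneqq\varphi(\mathcal D)+\mathcal K,
\]
where $\mathcal K$ is the vector of Riemann constants.

We recall Riemann's theorem \cite[Chapter~VI]{FK92}, writing $\equiv$ for congruence modulo periods. First, $\Theta(u)=0$ if and only if $u\equiv\varphi(\mathcal D')+\mathcal K$ for an effective divisor $\mathcal D'$ of degree two. Second, $\Theta(\varphi(\cdot)-u)$ is not identically zero if and only if $u\equiv\varphi(\mathcal D'')+\mathcal K$ for a nonspecial effective divisor $\mathcal D''$ of degree three, which is then its zero divisor.

On $M$, a special effective divisor of degree three contains a pair $P+\varsigma P$. The divisor $\mathcal D$ contains no such pair, because $\Pi/w$ is odd under $\varsigma$. Hence $\Theta(\varphi-d)$ has zero divisor $\mathcal D$. Since $\Theta$ is even, $\Theta(\varphi+d)$ has zero divisor $\varsigma\mathcal D$. In particular,
\begin{equation}\label{d-facts}
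\Theta(\varphi(\infty^+)\pm d)\neq0,\qquad-d\equiv\varphi(\varsigma\mathcal D)+\mathcal K.
\end{equation}

\subsection{The $g$-function}\label{sec:g}

For $k\notin\Sigma^{\model}$ let
\[
g(k)\coloneqq\int_{\bar E_2}^k\dd g,\qquad\dd g\coloneqq\frac{4(k-\mu)(k-\alpha)(k-\bar\alpha)(k-\beta)(k-\bar\beta)}{w}\,\dd k.
\]
A genus $3$ sector is defined by two conditions. The first is
\begin{equation}\label{g-cond}
\oint_{a_j}\dd g=0,\quad j=1,2,3;\qquad g'(k)=4k+\xi+\ord(k^{-2}),\quad k\to\infty.
\end{equation}
The second is that $\Lambda$ can be chosen so that $\Im g_\pm=0$ on $\Lambda$, with the following signs next to the upper edges:
\begin{equation}\label{signs}
\begin{array}{c|ccc}
&\gamma_{(\mu,\beta)}&\gamma_{(\beta,\alpha)}&\gamma_{(\alpha,\infty)}\\\hline
\text{sign of $\Im g$ on the left}&+&+&-\\
\text{sign of $\Im g$ on the right}&-&+&+
\end{array}
\end{equation}
We never use that $\Sigma_1$ and $\Sigma_2$ are straight. If they have to be bent to stay clear of $\Lambda$, as envisaged in \cite[Section~4.2]{BLS22}, the assumptions and the proof apply to the analytically continued $\Phi_j$, $a$, and $b$.

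By \eqref{g-cond}, $\dd g$ has no residue at infinity and no period around any component of $\Sigma^{\model}$. So $g$ is single valued and $g(E_2)=0$, which gives $g=g^*$. The periods over $a_1$ and $a_2$ give $g(E_1)=g(\bar E_1)$ and $g(\alpha)=g(\bar\alpha)$. Since $\dd g$ changes sign across the cuts and nowhere else, there are real constants $\Omega_j$ and $g^{(0)}$ such that
\begin{equation}\label{g-jump}
\begin{aligned}
g_++g_-&=2\Omega_1,\ 2\Omega_2,\ 0&&\text{on }\Sigma_1,\ \gamma_{(\beta,\alpha)}\cup\gamma_{(\bar\alpha,\bar\beta)},\ \Sigma_2,\\
g_+-g_-&=2\Omega_3&&\text{on }\gamma_{(\bar\beta,\beta)},\\
g&=\theta+g^{(0)}+\ord(k^{-1})&&\text{as }k\to\infty.
\end{aligned}
\end{equation}
In particular, the two ends of $\Lambda$ are asymptotically vertical. By \eqref{signs} we have $g''(\mu)<0$, and we set $\psi\coloneqq\sqrt{-g''(\mu)/2}$.

%---------------------------------------------------------%
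\section{Transformation of the scattering relation}\label{sec:transfo}

Define $\Phi\coloneqq\Phi_j$ in $U_j$. Its only jumps are $J_j$ on $\Sigma_j$ and $\Phi_-=\Phi_+S$ on $\Lambda$. We will compare $\Phi$ with a matrix whose columns are of size $\eul^{-\ii tg}$ and $\eul^{\ii tg}$. Accordingly, we call the first column of a matrix \emph{recessive} where $\Im g<0$, and the second where $\Im g>0$. The other column is called \emph{dominant}.

\subsection{Factorization}

On each edge $e$ we write $S=N_+S_eN_-^{-1}$, with the three factors given by
\begin{equation}\label{factor}
S=\begin{cases}
\mat{1}{b/a}{0}{1}\mat{1/a}{0}{0}{a}\mat{1}{0}{-b^*/a}{1},&e=\gamma_{(\alpha,\infty)},\\[3mm]
\mat{1}{0}{a/b}{1}\mat{0}{b}{-1/b}{0}\mat{1}{0}{a^*/b}{1},&e=\gamma_{(\beta,\alpha)},\\[3mm]
\mat{1}{0}{-b^*/a^*}{1}\mat{a^*}{0}{0}{1/a^*}\mat{1}{b/a^*}{0}{1},&e=\gamma_{(\mu,\beta)}.
\end{cases}
\end{equation}
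For the lower edges we apply $\sharp$ to every factor, using $S^\sharp=S$. All factors are holomorphic near the closed edge. Let $N$ stand for $N_+$ on the left of $e$ and for $N_-$ on its right. A comparison with \eqref{signs} shows two things:
\begin{enumerate}[(F1)]
\item
Right multiplication by $N$ leaves the recessive column unchanged.
\item
If $X_-=X_+S_e$, then the recessive column of $X$ on either side of $e$ is a multiple of the dominant column on the other side.
\end{enumerate}

\subsection{Opening of lenses}

Let $\ell(k)$ be the distance from $k$ to the nearest vertex. Fix a small $\epsilon>0$. Apart from the vertices, the set $\{\dist(k,\Lambda)\leq2\epsilon\ell\}$ then consists of six disjoint lenses. They avoid $\Sigma_1\cup\Sigma_2$, and $\abs N\leq C\eul^{C\abs k}$ in them.

On $\Lambda$ we have $\Im g=0$ and $\abs{g'}\geq c\ell$, and across a half-lens $g'$ changes by a factor $1+\ord(\epsilon)$. Therefore $\Im g$ keeps its sign in each half-lens, and
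\begin{equation}\label{Img}
\abs{\Im g(k)}\geq c\,\ell(k)\dist(k,\Lambda)\quad\text{in the lenses}.
\end{equation}
Define
\[
\chi\coloneqq\min\Bigl\{1,\max\Bigl\{0,\,2-\frac{\dist(k,\Lambda)}{\epsilon\ell(k)}\Bigr\}\Bigr\},\qquad\Phi^\chi\coloneqq\Phi\bigl(I+\chi(N-I)\bigr).
\]
Off the vertices, $\chi$ is locally Lipschitz with $\abs{\nabla\chi}\leq C/\ell$. It vanishes outside the lenses and equals $1$ near each open edge.

\begin{lemma}\label{lem:lens}
We have $\Phi^\chi_-=\Phi^\chi_+S_e$ on each edge $e$, and $\Phi^\chi\eul^{\ii t\theta\sigma_3}\to I$ uniformly as $k\to\infty$.
\end{lemma}

\begin{proof}
The first claim is the identity $\Phi_2N_-=\Phi_1N_+S_e$. For large $k$ in the closed upper half-plane, \eqref{S} gives
\[
\Phi^\chi\eul^{\ii t\theta\sigma_3}=
\begin{cases}
ma^{\sigma_3}\mat{1}{(\chi-1)\frac ba\eul^{-2\ii t\theta}}{0}{1},&k\in U_1,\\[3mm]
m\mat{1}{0}{(\chi-1)\frac{b^*}a\eul^{2\ii t\theta}}{1},&k\in U_2.
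\end{cases}
\]
Where $\chi\neq1$, the exponentials have modulus at most $\eul^{-ct\abs k\Im k}$. So both expressions tend to $I$ by (J3). The lower half-plane follows from the symmetry $\sharp$.
\end{proof}

\subsection{Construction of $H$}\label{sec:H}

We need a scalar function that accounts for the $k$-dependence of $S_e$. On $\Sigma'\coloneqq\Sigma^{\model}\cup(-\infty,\mu)$, with the half-line oriented to the right, set
\begin{equation}\label{h0}
h_0\coloneqq\begin{cases}
2\omega_1-\ii\ln(\hat a_+\hat a_-\eul^{\ii\phi})&\text{on }\Sigma_1\cap\CC^+,\\
2\omega_2-\ii\ln(\ii\hat a\hat b)&\text{on }\gamma_{(\beta,\alpha)},\\
2\omega_3-\ii\ln(aa^*)&\text{on }\gamma_{(\mu,\beta)},\\
-\ii\ln\nu_1^2&\text{on }\Sigma_2\cap\CC^+,\\
-\ii\ln(aa^*)&\text{on }(-\infty,\mu),
\end{cases}
\end{equation}
and $h_0\coloneqq h_0^*$ on $\Sigma^{\model}\cap\CC^-$. The $\omega_j$ are real constants. Each logarithm is continuous on its arc, and $\ln(aa^*)$ is real on $(-\infty,\mu]$, where it may jump at $-1$. Define
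\begin{equation}\label{H}
H(k)\coloneqq\frac{w(k)}{2\pi\ii}\int_{\Sigma'}\frac{h_0(s)\,\dd s}{w_+(s)(s-k)},\qquad
H_\infty\coloneqq-\frac1{2\pi\ii}\int_{\Sigma'}\frac{s^3h_0(s)}{w_+(s)}\,\dd s.
\end{equation}
By symmetry, $H=H^*$ and $H_\infty\in\RR$. By Plemelj's formula, $H_++H_-=h_0$ on the cuts and $H_+-H_-=h_0$ on the rest of $\Sigma'$.

\begin{lemma}\label{lem:H}
There is exactly one $(\omega_1,\omega_2,\omega_3)\in\RR^3$ for which $H$ is bounded at infinity. For this choice, $H\to H_\infty$ uniformly as $k\to\infty$, and $\Im H$ is bounded in $\CC\setminus\Sigma'$.
\end{lemma}

\begin{proof}
By (J3) and Cauchy's estimate, $\ln(aa^*)=\ln(1-bb^*)$ and its derivative are $\ord(s^{-2})$ as $s\to-\infty$. Hence the Cauchy integral of $s^4h_0/w_+$ tends to zero uniformly at infinity. Insert
\[
\frac1{s-k}=-\sum_{j=0}^3\frac{s^j}{k^{j+1}}+\frac{s^4}{k^4(s-k)}
\]
in \eqref{H}. We see that $H$ is bounded at infinity exactly when $\int_{\Sigma'}s^jh_0\,\dd s/w_+=0$ for $j=0,1,2$, and that $H\to H_\infty$ in this case. In these three linear equations, the coefficients of $\omega_1,\omega_2,\omega_3$ are the periods of $s^j\dd s/w$ over $-a_1$, $-a_2-a_3$, $a_3$. The system is nonsingular, since a holomorphic differential with zero $a$-periods vanishes. By symmetry all its coefficients and constant terms are purely imaginary, so its solution is real.

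The function $h_0$ is piecewise smooth, so it remains to look at the branch points and at $k_1\in\{-1,\mu\}$. We use the endpoint behavior of Cauchy integrals \cite[\S29]{Mu92}. A density with an inverse square root singularity gives at most an inverse square root singularity, so $H$ is bounded at the branch points. A piecewise H\"older density gives a logarithm, so $H=c_1\ln\abs{k-k_1}+\ord(1)$ near $k_1$. The complex constant $c_1$ may depend on the side of $\Sigma_1$, but it is the same at $k$ and $\bar k$. Since $H=H^*$, it is real.
\end{proof}

With these $\omega_j$, put
\[
f\coloneqq\eul^{-\ii H}\times\begin{cases}
\hat a&\text{in }U_1\cap\CC^+,\\
1/\hat a^*&\text{in }U_1\cap\CC^-,\\
\nu_1&\text{in }U_2.
\end{cases}
\]
By the last line of \eqref{h0}, $f$ has no jump on $\RR$, so it is holomorphic off $\Lambda\cup\Sigma_1\cup\Sigma_2$. Moreover, $\abs{f^{\pm1}}\leq C$, $ff^*=1$, and $f\to\eul^{-\ii H_\infty}$ at infinity. In the upper half-plane, \eqref{h0} gives
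\begin{equation}\label{f-jump}
\begin{aligned}
f_+f_-&=\eul^{-2\ii\omega_1-\ii\phi},\ \ \eul^{-2\ii\omega_2}/(\ii b),\ \ 1&&\text{on }\Sigma_1,\ \gamma_{(\beta,\alpha)},\ \Sigma_2,\\
f_+/f_-&=\eul^{-2\ii\omega_3}/a^*,\ \ a&&\text{on }\gamma_{(\mu,\beta)},\ \gamma_{(\alpha,\infty)}.
\end{aligned}
\end{equation}

%---------------------------------------------------------%
\section{Solution of the model problem}\label{sec:model}

\subsection{The theta function matrix}\label{sec:theta}

Let $\vartheta_j\coloneqq t\Omega_j+\omega_j$ and
\[
v\coloneqq-\frac1\pi\Bigl(\vartheta_1,\ \vartheta_2,\ \vartheta_2-\vartheta_3+\frac\pi2\Bigr)\in\RR^3.
\]
Define $V\coloneqq\eul^{2\ii\vartheta_3\sigma_3}$ on $\gamma_{(\bar\beta,\beta)}$, and
\[
V\coloneqq\mat{0}{\ii\eul^{-2\ii\vartheta}}{\ii\eul^{2\ii\vartheta}}{0}\quad\text{with }\vartheta=\vartheta_1,\ \vartheta_2,\ 0\quad\text{on }\Sigma_1,\ \gamma_{(\beta,\alpha)}\cup\gamma_{(\bar\alpha,\bar\beta)},\ \Sigma_2.
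\]
Set
\begin{gather*}
F_1\coloneqq\frac{\Theta(\varphi+v+d)}{\Theta(\varphi+d)},\qquad F_2\coloneqq\frac{\Theta(\varphi+v-d)}{\Theta(\varphi-d)},\\
\mathcal N(k)\coloneqq\frac12\mat{(\lambda+\lambda^{-1})F_1(k^+)}{(\lambda-\lambda^{-1})F_1(k^-)}{(\lambda-\lambda^{-1})F_2(k^+)}{(\lambda+\lambda^{-1})F_2(k^-)}.
\end{gather*}

\begin{proposition}\label{prop:model}
For every $v\in\RR^3$ we have $\Theta(\varphi(\infty^+)+v+d)\neq0$. The matrix $m^{\model}\coloneqq\mathcal N(\infty)^{-1}\mathcal N$ is well defined and holomorphic off $\Sigma^{\model}$. It satisfies $m^{\model}_+=m^{\model}_-V$ and
\begin{equation}\label{model-facts}
\det m^{\model}=1,\qquad\abs{m^{\model}}\leq C\bigl(\abs\lambda+\abs\lambda^{-1}\bigr),\qquad 2\ii\eul^{2\ii\kappa}\lim_{k\to\infty}km^{\model}_{12}=Q_0.
\end{equation}
\end{proposition}

\begin{proof}
Call a multivalued meromorphic function $F$ on $M$ \emph{admissible} if it is unchanged along $a_j$ and is multiplied by $\eul^{-2\pi\ii v_j}$ along $b_j$. By the quasi-periodicity of $\Theta$, both $F_1$ and $F_2$ are admissible. For admissible $F$, \eqref{phi-jump} gives
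\[
F_+(k^\pm)=\eul^{\pm2\ii\vartheta}F_-(k^\mp)\ \text{ on the cuts},\qquad
F_+(k^\pm)=-\eul^{\pm2\ii\vartheta_3}F_-(k^\pm)\ \text{ on }\gamma_{(\bar\beta,\beta)}.
\]
In view of the jumps of $\lambda$, the row
\[
X_F\coloneqq\bigl((\lambda+\lambda^{-1})F(k^+),\ (\lambda-\lambda^{-1})F(k^-)\bigr)
\]
has jump $V$, and so does the row with the factors $\lambda\pm\lambda^{-1}$ interchanged. Note that
\[
\lambda\pm\lambda^{-1}=\pm\lambda^{-1}(1+\Pi/w)(k^\pm)=\pm\lambda^{-1}(1-\Pi/w)(k^\mp).
\]
So poles of $F$ on $\varsigma\mathcal D$ cancel in the first row, and poles on $\mathcal D$ cancel in the second. Thus $\mathcal N$ is holomorphic off $\Sigma^{\model}$, has jump $V$, and is $\ord(\abs\lambda+\abs\lambda^{-1})$.

Suppose that $\Theta(\varphi(\infty^+)+v+d)=0$. By Riemann's theorem, $-\varphi(\infty^+)-v-d\equiv\varphi(\mathcal D')+\mathcal K$ with $\mathcal D'$ effective of degree two. By \eqref{d-facts}, the divisor $\mathcal D'+\infty^+-\varsigma\mathcal D$ has Abel image $-v+L'+\tau L$ with $L,L'\in\ZZ^3$. Let $\varpi$ be the differential of the third kind with this residue divisor and zero $a$-periods. By the reciprocity law \cite[Chapter~III]{FK92}, its vector of $b$-periods is $2\pi\ii$ times the Abel image. Hence $F\coloneqq\exp(\int\varpi-2\pi\ii L^T\varphi)$ is admissible, with divisor $\mathcal D'+\infty^+-\varsigma\mathcal D$.

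The row $X_F$ has no poles and vanishes at infinity. Since $V$ is unitary and takes the same value at $k$ and $\bar k$, the scalar $X_F(X_F^*)^T$ has no jumps. Its singularities at the branch points are of order at most $\frac12$, hence removable, so it vanishes by Liouville's theorem. On $\RR$ it equals $\abs{X_F}^2$. Therefore $F=0$, a contradiction.

Applying this to $v$ and $-v$, we see that $\mathcal N(\infty)=\diag(F_1(\infty^+),F_2(\infty^-))$ is invertible. The bound in \eqref{model-facts} is uniform because $(\xi,v)$ ranges over the compact set $\mathcal I\times\RR^3/\ZZ^3$. The determinant equals $1$ by the same Liouville argument. Finally, \eqref{lambda} gives
\[
\lim_{k\to\infty}km^{\model}_{12}=-\frac\ii2\Im(E_1+E_2+\alpha+\beta)\frac{F_1(\infty^-)}{F_1(\infty^+)},
\]
which is the last identity in \eqref{model-facts}.
\end{proof}

\subsection{The outer approximation}

Define
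\[
\tilde\Phi\coloneqq m^{\model}\bigl(f\eul^{-\ii tg}\bigr)^{\sigma_3},\qquad R^{\out}\coloneqq\Phi^\chi\tilde\Phi^{-1},\qquad\rho\coloneqq\frac1{\ln t}.
\]

\begin{lemma}\label{lem:out}
The matrices $\tilde\Phi$ and $\Phi^\chi$ have the same jumps. The matrix $R^{\out}$ is locally Lipschitz off the five vertices and tends to $\eul^{\ii\kappa\sigma_3}$ at infinity. It satisfies $\dbar R^{\out}=R^{\out}W^{\out}$, where, for large $t$,
\begin{equation}\label{Wout}
\abs{W^{\out}(k)}\leq\eul^{-ct\ell(k)^2}\quad\text{if }\ell(k)\geq\rho.
\end{equation}
\end{lemma}

\begin{proof}
With $V\coloneqq I$ on the unbounded edges, we have
\[
\tilde\Phi_-^{-1}\tilde\Phi_+=(f_-\eul^{-\ii tg_-})^{-\sigma_3}V(f_+\eul^{-\ii tg_+})^{\sigma_3}.
\]
This matrix has determinant one, and we evaluate it in $\CC^+$ by \eqref{g-jump} and \eqref{f-jump}. On $\Sigma_1$, $\gamma_{(\beta,\alpha)}$, $\Sigma_2$ it is off-diagonal with $(21)$ entry $\ii\eul^{-\ii\phi}$, $1/b$, $\ii$. On $\gamma_{(\mu,\beta)}$, $\gamma_{(\alpha,\infty)}$ it is diagonal with $(11)$ entry $1/a^*$, $a$. So it equals $J_j$ on $\Sigma_j$ and $S_e^{-1}$ on $e$. The same holds in $\CC^-$, because the three factors are invariant under $\sharp$.

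Thus $R^{\out}$ has no jumps. It is bounded near $\pm1$, and its singularities at $E_j$, $\bar E_j$ are of order at most $\frac12$. As it is holomorphic around these points, they are removable. The limit at infinity follows from Lemma~\ref{lem:lens}, since $\tilde\Phi\eul^{\ii t\theta\sigma_3}\to\eul^{-\ii\kappa\sigma_3}$.

Because $(N-I)^2=0$, the $\dbar$-equation holds with $W^{\out}=Z\,\dbar\chi$, where
\begin{equation}\label{Z}
Z\coloneqq\tilde\Phi(N-I)\tilde\Phi^{-1},\qquad\abs Z\leq C(1+\ell^{-1/2})\,\eul^{C\abs k}\,\eul^{-2t\abs{\Im g}}.
\end{equation}
The bound follows from (F1) and \eqref{model-facts}. On the support of $\dbar\chi$ we have $\abs{\Im g}\geq c\ell^2$ by \eqref{Img}. For $\ell\geq\rho$ and large $t$, half of the resulting exponent absorbs all the other factors.
\end{proof}

%---------------------------------------------------------%
\section{Local models}\label{sec:local}

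This section proves the following statement.

\begin{proposition}\label{prop:local}
Let $k_0$ be a vertex and let $t$ be large. There are matrices $R^{k_0}$ and $A$, holomorphic for $\abs{k-k_0}<3\rho$ and with $\det R^{k_0}=1$, such that
\begin{equation}\label{match}
R^{\out}=R^{k_0}(I+G),\qquad G=\frac{A(k)}{k-k_0}+\ord\Bigl(\frac1{t\rho^2}\Bigr),
\end{equation}
on the annulus $\rho\leq\abs{k-k_0}\leq2\rho$. If $k_0\neq\mu$, then $A=0$. If $k_0=\mu$, then $A=\ord(t^{-1/2})$ and
\begin{equation}\label{Amu}
A(\mu)=\frac{Y_\mu m_1^XY_\mu^{-1}}{\psi\sqrt t}.
\end{equation}
\end{proposition}

\subsection{Matching of Wronskians}

Let $\Delta$ be a small disk around $k_0$ whose radius does not depend on $t$. Define an integer $p$ and a conformal coordinate $z$ in $\Delta$ by
\begin{equation}\label{z}
\begin{aligned}
p&=3,&\tfrac49z^3&=\Bigl(\ii t\int_{k_0}^k\dd g\Bigr)^2&&\text{if }k_0\neq\mu,\\
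p&=4,&\tfrac14z^2&=\ii t\int_\mu^k\dd g,\quad z'(\mu)=2\eul^{-\pi\ii/4}\psi\sqrt t&&\text{if }k_0=\mu.
\end{aligned}
\end{equation}
Put $z_s\coloneqq\eul^{-2\pi\ii s/p}z$ for $s\in\ZZ/p\ZZ$. The set $\Im g=0$ consists of $p$ rays, two of which lie on $\Lambda$. They divide $\Delta$ into the sectors $\abs{\arg z_s}<\pi/p$. Let $T_s$ be the union of the sectors $s$ and $s+1$ and of the ray between them. Let $u_s$ and $\tilde u_s$ be the recessive columns of $\Phi$ and $\tilde\Phi$ in sector $s$. Each $u_s$ is a column of $\Phi_1$ or $\Phi_2$, so it is holomorphic in all of $\Delta$.

If the ray in $T_s$ is not on $\Lambda$, then $\Im g$ changes sign across it. In this case $u_s$, $u_{s+1}$ are the two columns of $\Phi$, and $\tilde u_s$, $\tilde u_{s+1}$ are those of $\tilde\Phi$. If the ray is on an edge $e$, then $\Phi N$ and $\tilde\Phi$ both have jump $S_e$. By (F1) and (F2), the two pairs are then the columns of $\Phi N$ and of $\tilde\Phi$, multiplied by the same nonvanishing holomorphic factors, which do not depend on $t$. In both cases $\tilde u_s$ and $\tilde u_{s+1}$ extend holomorphically to $T_s$, and
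\begin{equation}\label{wronsk}
\det(\tilde u_s,\tilde u_{s+1})=\det(u_s,u_{s+1})\ \text{ in }T_s,\qquad\tilde u_{s-1}\parallel\tilde u_{s+1}\ \text{ in sector }s.
\end{equation}
The determinant is independent of $t$ and has no zeros in $\Delta$.

It also follows that the matrix
\[
R_s\coloneqq(u_s,u_{s+1})(\tilde u_s,\tilde u_{s+1})^{-1}
\]
equals $\Phi\tilde\Phi^{-1}$ in the first case and $\Phi N\tilde\Phi^{-1}$ in the second. The annulus in Proposition~\ref{prop:local} is covered by its parts $T_s'$ where $0\leq\arg z_s\leq2\pi/p$. On $T_s'$ we have $R^{\out}=R_s$ in the first case and $R^{\out}=R_s(I-(1-\chi)Z)$ in the second. In the second case the bound \eqref{Z} holds throughout $T_s'$, and $\abs{\Im g}\geq c\rho^2$ at the points of $T_s'$ where $\chi\neq1$. Hence
\begin{equation}\label{out-Rs}
R^{\out}=R_s\bigl(I+\ord(\eul^{-ct\rho^2})\bigr)\quad\text{on }T_s'.
\end{equation}

\begin{lemma}\label{lem:match}
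Let $y_s$ be holomorphic vectors in $\Delta$, and let $\tilde y_s=\ord(\abs{k-k_0}^{-1/4})$ be holomorphic vectors in $T_{s-1}\cup T_s$. Suppose that, for all $s$,
\begin{enumerate}[\rm(i)]
\item $u_s=Py_s$, where $P$ is holomorphic in $\Delta$, is independent of $s$, and has determinant one;
\item $\det(\tilde y_s,\tilde y_{s+1})=\det(y_s,y_{s+1})$ in $T_s$;
\item $\tilde y_{s-1}\parallel\tilde y_{s+1}$ in sector $s$.
\end{enumerate}
Then the matrices $(\tilde u_s,\tilde u_{s+1})(\tilde y_s,\tilde y_{s+1})^{-1}$ are the restrictions of one holomorphic matrix $Y$ in $\Delta$ with $\det Y=1$. With $R^{k_0}\coloneqq PY^{-1}$,
\begin{equation}\label{Gs}
R_s=R^{k_0}G_s,\qquad G_s\coloneqq Y(y_s,y_{s+1})(\tilde y_s,\tilde y_{s+1})^{-1}Y^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
In sector $s$ there are two definitions of $Y$. By \eqref{wronsk} and (i)--(iii), both have determinant one, send $\tilde y_s$ to $\tilde u_s$, and send the line through $\tilde y_{s\pm1}$ to the line through $\tilde u_{s\pm1}$. So they agree. The singularity of $Y$ at $k_0$ is of order at most $\frac12$, hence removable. Formula \eqref{Gs} follows from $u_s=Py_s$ and $\tilde u_s=Y\tilde y_s$.
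\end{proof}

By \eqref{out-Rs}, it now suffices to choose $y_s$ and $\tilde y_s$ and to expand $G_s$ on $T_s'$.

\subsection{Local model near $\alpha$, $\beta$, $\bar\alpha$, and $\bar\beta$}

Take
\[
y_s\coloneqq c_s\col{\mathrm{Ai}(z_s)}{\eul^{-2\pi\ii s/3}\mathrm{Ai}'(z_s)},\qquad
\tilde y_s\coloneqq c_s\frac{\eul^{-\frac23z_s^{3/2}}}{2\sqrt\pi\,z_s^{1/4}}\col{1}{-\eul^{-2\pi\ii s/3}z_s^{1/2}},
\]
with scalars $c_s(k)$ to be chosen. The functions $\eul^{-2\pi\ii s/3}z_s^{1/2}$ are square roots of $z$, and those with indices $s$ and $s+1$ are opposite in $T_s$. This gives (iii), and shows that $\det(\tilde y_s,\tilde y_{s+1})/(c_sc_{s+1})$ is a nonzero constant. By \eqref{airy}, it is the limit of the constant Wronskian $\det(y_s,y_{s+1})/(c_sc_{s+1})$ as $z\to\infty$. This gives (ii).

The three equations $\det(y_s,y_{s+1})=\det(u_s,u_{s+1})$ prescribe $c_0c_1$, $c_1c_2$, and $c_2c_0$. Taking one square root in $\Delta$, we solve them by nonvanishing holomorphic functions $c_s$ independent of $t$. Then $P\coloneqq(u_0,u_1)(y_0,y_1)^{-1}$ satisfies (i), because $Py_2$ and $u_2$ have the same determinants with $u_0$ and with $u_1$.

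Let $\mathcal E\coloneqq\diag\bigl(\eul^{-\frac23z_s^{3/2}},\eul^{-\frac23z_{s+1}^{3/2}}\bigr)$. On $T_s'$, \eqref{airy} and \eqref{model-facts} give
\begin{gather*}
(\tilde y_s,\tilde y_{s+1})=z^{-\sigma_3/4}B\mathcal E,\qquad(y_s,y_{s+1})=z^{-\sigma_3/4}\bigl(B+\ord(z^{-3/2})\bigr)\mathcal E,\\
(\tilde u_s,\tilde u_{s+1})=B'\mathcal E,
\end{gather*}
where $B^{\pm1}=\ord(1)$ and $(B')^{\pm1}=\ord(\rho^{-1/4})$. For the last bound we used that the limits of $g$ at $k_0$ are real. Therefore
\[
G_s=(\tilde u_s,\tilde u_{s+1})(\tilde y_s,\tilde y_{s+1})^{-1}(y_s,y_{s+1})(\tilde u_s,\tilde u_{s+1})^{-1}
=B'\bigl(I+\ord(z^{-3/2})\bigr)(B')^{-1}.
\]
Since $\abs z^{3/2}\geq ct\rho^{3/2}$, this is $I+\ord(t^{-1}\rho^{-2})$. Proposition~\ref{prop:local} follows for $k_0\neq\mu$.

\subsection{Local model near $\mu$}

Here sector $0$ is the upper right one, and
\[
u_0=\Phi_2^{(1)},\quad u_3=\Phi_2^{(2)},\quad u_1=\Phi_1^{(2)}=a^*u_3-bu_0,\quad u_2=\Phi_1^{(1)}=au_0+b^*u_3.
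\]
Let
\[
n(k)\coloneqq\frac{\ln(a(k)a^*(k))}{2\pi\ii},\qquad n(\mu)=\ii\nu.
\]
Take $y_s$, $\tilde y_s$, and $K$ from Lemma~\ref{lem:weber}, evaluating all parameters at $k$ and setting $z=z(k)$. By \eqref{weber-rel}, condition (i) holds with $P\coloneqq(u_0,u_3)(y_0,y_3)^{-1}$. Condition (ii) is part of \eqref{weber-as}. Condition (iii) holds because the $\tilde y_s$ lie alternately on the two coordinate axes. The $\tilde y_s$ are bounded near $\mu$, since $\Re n=\ord(k-\mu)$.

More precisely, the choice $\rho=1/\ln t$ gives, for $\abs{k-\mu}<3\rho$,
\[
\bigl\lvert\Re n\,\ln\abs z\bigr\rvert\leq C\abs{k-\mu}\bigl(\ln t+\bigl\lvert\ln\abs{k-\mu}\bigr\rvert\bigr)\leq C.
\]
So the powers $z_s^{\pm n}$ are bounded there uniformly in $t$. By \eqref{z}, the exponentials in $\tilde u_s$ and $\tilde y_s$ agree up to constants of modulus one. Hence $Y^{\pm1}=\ord(1)$ in this disk. Now \eqref{weber-as} yields
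\[
G_s=I+\frac{YKY^{-1}}{z}+\ord\Bigl(\frac1{t\rho^2}\Bigr)\quad\text{on }T_s'.
\]
This proves \eqref{match} with $A\coloneqq(k-\mu)YKY^{-1}/z=\ord(t^{-1/2})$.

For real $k>\mu$ we have $Y=m^{\model}(\nu_1\eul^{-\ii(tg+H)}z^{-n}\eul^{z^2/4})^{\sigma_3}$. Let $k\downarrow\mu$. Since $Y$ is holomorphic, the limit \eqref{Ymu} exists, and
\[
Y(\mu)=Y_\mu c_\mu^{\sigma_3},\qquad c_\mu\coloneqq2^{-\ii\nu}\eul^{-3\pi\nu/4}\nu_1(\mu).
\]
As $\abs{\nu_1(\mu)}=1$, a comparison of \eqref{K} with \eqref{m1X} shows that
\[
\tfrac12\eul^{\pi\ii/4}c_\mu^{\sigma_3}K(\mu)c_\mu^{-\sigma_3}=m_1^X.
\]
Together with the value of $z'(\mu)$ in \eqref{z}, this gives \eqref{Amu} and completes the proof of Proposition~\ref{prop:local}.

%---------------------------------------------------------%
\section{Final steps}\label{sec:final}

\subsection{The matrix $R$}

Let $\eta\coloneqq\min\{1,\max\{0,\ell/\rho-1\}\}$ and define
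\[
R\coloneqq\eul^{-\ii\kappa\sigma_3}\times\begin{cases}
R^{k_0}(I+\eta G),&\abs{k-k_0}\leq2\rho,\ \ k_0\text{ a vertex},\\
R^{\out},&\text{elsewhere}.
\end{cases}
\]
This matrix is locally Lipschitz in $\CC$ and tends to $I$ at infinity. In particular, it is bounded for each $(x,t)$.

We have $\dbar R=RW$, with $W=0$ where $\ell<\rho$ and $W=W^{\out}$ where $\ell>2\rho$. On the five annuli, $G=\ord(t^{-1/2}\rho^{-1})$ and $\dbar G=(I+G)W^{\out}$, so
\[
W=(I+\eta G)^{-1}\bigl(G\,\dbar\eta+\eta(I+G)W^{\out}\bigr)=\frac{A\,\dbar\eta}{k-k_0}+\ord\Bigl(\frac1{t\rho^3}\Bigr).
\]
Write $\dd^2s$ for area measure. By Stokes' theorem, the integral of $A\,\dbar\eta/(k-k_0)$ over the annulus is $\frac1{2\ii}\oint A\,\dd k/(k-k_0)=\pi A(k_0)$. Using also \eqref{Wout}, we obtain
\begin{equation}\label{W-est}
\begin{gathered}
\int\abs W\,\dd^2s\leq\frac C{\sqrt t},\qquad
\sup_k\int\frac{\abs{W(s)}}{\abs{k-s}}\,\dd^2s\leq\frac C{\rho\sqrt t},\\
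\frac1\pi\int W\,\dd^2s=A(\mu)+\ord\Bigl(\frac1{t\rho}\Bigr).
\end{gathered}
\end{equation}

\subsection{Asymptotics of $R$}

The Cauchy--Pompeiu formula reads
\[
R(k)=I+\frac1\pi\int\frac{R(s)W(s)}{k-s}\,\dd^2s.
\]
By \eqref{W-est}, $\sup\abs{R-I}\leq C\rho^{-1}t^{-1/2}\sup\abs R$. Since $\sup\abs R$ is finite, it follows that $\sup\abs{R-I}=\ord(\rho^{-1}t^{-1/2})$. The matrix $RW$ is bounded and decays exponentially, so \eqref{W-est} now gives
\begin{equation}\label{R-as}
\lim_{k\to\infty}k(R-I)=\frac1\pi\int W\,\dd^2s+\frac1\pi\int(R-I)W\,\dd^2s=A(\mu)+\ord\Bigl(\frac{\ln t}t\Bigr).
\end{equation}

\subsection{Asymptotics of $q$}

Let $k\to\infty$ along the right side of $\gamma_{(\alpha,\infty)}$. The second column of $\Phi^\chi=\eul^{\ii\kappa\sigma_3}R\tilde\Phi$ equals $\Phi_2^{(2)}$ there. Hence
\[
m_{12}=\eul^{\ii\kappa}(Rm^{\model})_{12}\,f^{-1}\eul^{\ii t(g-\theta)},\qquad f^{-1}\eul^{\ii t(g-\theta)}\to\eul^{\ii\kappa}.
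\]
By (J3),
\[
q=2\ii\eul^{2\ii\kappa}\lim_{k\to\infty}k\bigl(m^{\model}_{12}+R_{12}\bigr).
\]
Inserting \eqref{model-facts}, \eqref{R-as}, and \eqref{Amu}, we obtain \eqref{main}.

All constants depend on $\xi$ only through $\alpha$, $\beta$, $\mu$, and $\Lambda$. These vary continuously, and on $\mathcal I$ the vertices stay apart, $\Lambda$ stays away from $\Sigma_1\cup\Sigma_2$, and the denominators in \eqref{factor} stay away from zero. So the estimates are uniform for $\xi\in\mathcal I$. Theorem~\ref{main-thm} is proved.\qed

%---------------------------------------------------------%
\appendix
\section{Airy and parabolic cylinder functions}\label{sec:A}

We use the following formulas from \cite[Chapters~9 and~12]{Ol10}. The three functions $\mathrm{Ai}(\eul^{-2\pi\ii s/3}z)$ solve $y''=zy$. As $z\to\infty$ with $\abs{\arg z}\leq2\pi/3$,
\begin{equation}\label{airy}
\mathrm{Ai}(z)=\frac{\eul^{-\frac23z^{3/2}}}{2\sqrt\pi\,z^{1/4}}\bigl(1+\ord(z^{-3/2})\bigr),\quad
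\mathrm{Ai}'(z)=-\frac{z^{1/4}\eul^{-\frac23z^{3/2}}}{2\sqrt\pi}\bigl(1+\ord(z^{-3/2})\bigr).
\end{equation}
The parabolic cylinder function $D_l(z)$ is entire in $l$ and $z$, and
\begin{gather}
D_l'+\tfrac z2D_l=lD_{l-1},\qquad D_l'-\tfrac z2D_l=-D_{l+1},\label{D-rec}\\
D_l(z)=\eul^{\mp\pi\ii l}D_l(-z)+\frac{\sqrt{2\pi}}{\Gamma(-l)}\eul^{\mp\pi\ii(l+1)/2}D_{-l-1}(\pm\ii z),\label{D-conn}\\
D_l(z)=z^l\eul^{-z^2/4}\bigl(1+\ord(z^{-2})\bigr),\qquad z\to\infty,\quad\abs{\arg z}\leq\pi/2.\label{D-as}
\end{gather}
The last formula is locally uniform in $l$.

In the next lemma $a,a^*,b,b^*,n$ are complex numbers with $aa^*=1-bb^*=\eul^{2\pi\ii n}$ and $\abs{\Re n}<1$. Put $r=b^*/a$, $r^*=b/a^*$, and $z_s=\eul^{-\pi\ii s/2}z$. Let $K$ be the off-diagonal matrix with
\begin{equation}\label{K}
K_{12}\coloneqq\frac{\Gamma(1+n)\,r^*}{\ii\sqrt{2\pi}},\qquad K_{21}\coloneqq-\frac{\Gamma(1-n)\,\eul^{\pi\ii n}r}{\sqrt{2\pi}},
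\end{equation}
and define
\begin{align*}
y_0&\coloneqq\col{D_n(z_0)}{K_{21}D_{n-1}(z_0)},&
y_1&\coloneqq a^*\eul^{-\pi\ii n/2}\col{-\ii K_{12}D_{-n-1}(z_1)}{D_{-n}(z_1)},\\
y_2&\coloneqq a\eul^{-\pi\ii n}\col{D_n(z_2)}{-K_{21}D_{n-1}(z_2)},&
y_3&\coloneqq\eul^{\pi\ii n/2}\col{\ii K_{12}D_{-n-1}(z_3)}{D_{-n}(z_3)}.
\end{align*}
To obtain $\tilde y_s$ from $y_s$, replace the entry that contains $K_{12}$ or $K_{21}$ by $0$, and replace $D_{\pm n}(z_s)$ by $z_s^{\pm n}\eul^{-z_s^2/4}$.

\begin{lemma}\label{lem:weber}
We have
\begin{equation}\label{weber-rel}
\det(y_0,y_3)=1,\qquad y_1=a^*y_3-by_0,\qquad y_2=ay_0+b^*y_3.
\end{equation}
Moreover,
\begin{equation}\label{weber-as}
\begin{aligned}
\det(\tilde y_s,\tilde y_{s+1})&=\det(y_s,y_{s+1}),&&-\tfrac\pi4<\arg z_s<\tfrac{3\pi}4,\\
(y_s,y_{s+1})(\tilde y_s,\tilde y_{s+1})^{-1}&=I+\frac Kz+\ord(z^{-2}),&&z\to\infty,\ \ 0\leq\arg z_s\leq\tfrac\pi2,
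\end{aligned}
\end{equation}
locally uniformly in the parameters.
\end{lemma}

\begin{proof}
Since $\eul^{\pi\ii n}rr^*=-2\ii\sin\pi n$, the reflection formula for $\Gamma$ gives $K_{12}K_{21}=n$. It also gives
\begin{equation}\label{rK}
rK_{12}=\frac{\sqrt{2\pi}\,\eul^{-\pi\ii n}}{\Gamma(-n)},\qquad r^*K_{21}=\frac{\ii\sqrt{2\pi}}{\Gamma(n)}.
\end{equation}
The second line of \eqref{weber-as} follows from \eqref{D-as}. By \eqref{D-rec}, every $y_s$ solves the trace-free system
\[
\frac{\dd y}{\dd z}=\mat{-z/2}{K_{12}}{-K_{21}}{z/2}y.
\]
So $\det(y_s,y_{s+1})$ is independent of $z$. The same is visibly true of $\det(\tilde y_s,\tilde y_{s+1})$, and letting $z\to\infty$ shows that the two are equal. In particular, $\det(y_0,y_3)=1$.

The linear relations in \eqref{weber-rel} are instances of \eqref{D-conn}, in view of \eqref{K} and \eqref{rK}. For the two components of $y_2=a(y_0+ry_3)$, take the upper signs, the argument $z$, and $l=n,\,n-1$. For those of $y_1=a^*(y_3-r^*y_0)$, take the lower signs, the argument $\ii z$, and $l=-n-1,\,-n$.
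\end{proof}

\section{Identification of the constants}\label{sec:B}

This appendix is not needed for the proof. It shows that Theorem~\ref{main-thm} and \cite[Theorem~2.1]{BLS22} involve the same quantities. The objects $M$, $a_j$, $g$, $\Omega_j$, and $g^{(0)}$ have the same definitions in both papers. If we choose the $b$-cycles of \cite{BLS22}, then $\Theta$, $\varphi$ modulo $\ZZ^3$, and $d$ modulo periods agree as well. These ambiguities affect neither \eqref{Q0} nor $m^{\model}$. The constant called $\psi_\mu(\mu)$ there is $\sqrt{-g''(\mu)/2}=\psi$.

\emph{The phases.}
In \cite{BLS22} one sets
\[
\ln\delta(k)=\frac1{2\pi\ii}\int_{-\infty}^\mu\frac{\ln(1+\abs{r(s)}^2)}{s-k}\,\dd s.
\]
The function $h$ there is the integral \eqref{H} taken over $\Sigma^{\model}$ only, with $h_0$ replaced by $h_0-2\ii\ln\delta$ on the cuts. Since $1+\abs r^2=1/(aa^*)$ on $\RR$, Cauchy's formula for $(\ln\delta)/w$ reads
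\[
\ii\ln\delta(k)=\frac{w(k)}{2\pi\ii}\biggl(\int_{\mathrm{cuts}}\frac{2\ii\ln\delta(s)\,\dd s}{w_+(s)(s-k)}+\int_{-\infty}^\mu\frac{-\ii\ln(aa^*)(s)\,\dd s}{w(s)(s-k)}\biggr).
\]
Hence $H=h+\ii\ln\delta$ for every choice of the $\omega_j$. As $\ln\delta\to0$ at infinity, both papers arrive at the same $\omega_j$, $v$, and $m^{\model}$, and $H_\infty=h(\infty)$.

\emph{The matrices $Y_\mu$ and $m_1^X$.}
For real $k>\mu$ close to $\mu$, the definitions in \cite[Section~6.3]{BLS22} read
\begin{gather*}
Y_\mu(x,t,k)=m^{\model}\bigl(\eul^{-\ii h-\ii tg_-(\mu)}\delta_0/\tilde\delta\bigr)^{\sigma_3},\\
\delta_0=(\ii\psi\sqrt t)^{-\ii\nu}\lim_{k\downarrow\mu}\delta(k)\tilde\delta(k)(k-\mu)^{-\ii\nu},
\end{gather*}
where the last limit is written $\eul^{\chi(\mu)+\tilde\chi(\mu)}$ there. As $k\downarrow\mu$, the auxiliary function $\tilde\delta$ cancels. Since $\delta\eul^{-\ii h}=\eul^{-\ii H}$, the matrix $Y_\mu(x,t,\mu)$ is the limit \eqref{Ymu}.

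The identities $\abs{\Gamma(1+\ii\nu)}^2=\pi\nu/\sinh\pi\nu$ and $\abs{\hat r(\mu)}^2=\eul^{2\pi\nu}-1$ turn \eqref{m1X}, for $\hat r(\mu)\neq0$, into the form used in \cite{BLS22}:
\[
\beta^X=\frac{\sqrt\nu}2\exp\Bigl(\ii\bigl(-\tfrac{3\pi}4-2\nu\ln2-\arg\hat r(\mu)+\arg\Gamma(\ii\nu)\bigr)\Bigr).
\]

\emph{The sign of $Q_1$.}
In the notation of \cite[Section~6.3]{BLS22}, the definitions of $m^\mu$ and $Y_\mu$ give
\[
m^{\model}(m^\mu)^{-1}=Y_\mu(m^X)^{-1}Y_\mu^{-1}.
\]
The proof of \cite[Lemma~6.5]{BLS22} uses $Y_\mu m^XY_\mu^{-1}$ instead. Restoring the inverse replaces $m_1^X$ by $-m_1^X$ in the remainder of that argument, which then leads to \eqref{Q1} as well.

%---------------------------------------------------------%
\end{document}
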